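\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{{\rm Br}}
\newcommand{\CLs}{{\rm CL}_s}

\begin{document}

\begin{center}
{\LARGE \bf Bounding $t\to ch$ with Combined LHC Searches}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The published ATLAS and CMS searches for the flavor-changing decay $t\to ch$ in 13 TeV $pp$ collisions are combined. The result is $\Br(t\to ch)<2.8\times10^{-4}$ at 95\% CL, with an expected limit of $1.9\times10^{-4}$. The lowest observed and expected limits from the dedicated searches of a single experiment are $3.3\times10^{-4}$ and $2.3\times10^{-4}$. The combination uses only the quoted limits and does not require Gaussian likelihoods. It rests on an inequality that bounds the combined limit in terms of the steepness of the likelihoods and the correlation between the experiments. Pessimistic choices for both weaken the limit to $3.1\times10^{-4}$. The multi-lepton searches alone give $\Br(t\to ch)<2.6\times10^{-4}$. The all-channel result restricts the flavor-violating Higgs Yukawa coupling to less than $0.031$, and the scale of the dimension-six operator that generates it to more than $1.17$ TeV.
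\end{abstract}

\section{Introduction}

The Higgs boson is now understood well enough to serve as a tag for rare processes. Top quark decay is a good place to use it, since each of the two general purpose LHC experiments has seen the production of about $10^8$ top quark pairs at 13 TeV. The decay $t\to ch$ has a Standard Model branching ratio of order $10^{-15}$ \cite{AS}, so any observable rate would be new physics. It also tests directly whether the Higgs couplings of the heaviest quark are aligned with the quark masses.

The first bound, $\Br(t\to ch)<2.7\%$, was obtained by Craig et al.\ \cite{Craig} from a CMS multi-lepton search at 7 TeV. Dedicated searches have since gained two orders of magnitude. The ATLAS multi-lepton search gives $3.3\times10^{-4}$. Its combination with the other ATLAS channels is more sensitive, but gives $3.4\times10^{-4}$ because of a mild excess \cite{ATLAS}. The corresponding CMS combination gives $3.7\times10^{-4}$ \cite{CMS}. A review of November 2026 quotes these two combinations as the current bounds \cite{Review}. They come from independent collisions, and to our knowledge they have not been combined with each other.

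A familiar way to combine published limits is to reconstruct a Gaussian likelihood from each pair of observed and expected values. This was done for Higgs searches by Azatov, Contino and Galloway \cite{ACG}, and is used in reinterpretations of new physics searches \cite{WLK}. Here the gain from combining is 15--20\%, and the most sensitive bins contain few events, so the error of a Gaussian reconstruction needs to be controlled. We therefore derive an upper bound on the combined limit that holds for a whole class of likelihoods and includes correlations. The new results are this bound and the limits that follow from it. No simulation is involved, and every limit below can be checked with a table of the normal distribution.

In \S 2 we recall the relation between the branching ratio and the leading effective operator. In \S 3 we collect the experimental inputs, derive the bound, examine its assumptions, and obtain the limits. In \S 4 we summarize what has and has not been established.

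Unlike the original analysis \cite{Craig}, the present searches distinguish charm from up quarks, through flavor tagging and through the production process $qg\to th$. We follow the experiments in taking one of the two couplings to be non-zero at a time, with Standard Model Higgs branching ratios.

\section{Effective Operator Description of $t\to ch$}

In the notation of \cite{Craig}, the couplings of the Higgs doublet to up-type quarks through dimension six are
\begin{equation}
\lambda_{ij}\,Q_iH\bar u_j+\frac{\xi_{ij}}{M^2}\,H^\dagger H\,Q_iH\bar u_j+{\rm h.c.}
\label{eq:op}
\end{equation}
With $H^0=(v+h)/\sqrt2$ and $v=246$ GeV, the first term is linear in $v+h$ and the second is cubic. The mass matrix and the coupling of a single Higgs boson are therefore different combinations of $\lambda$ and $\xi$. In the mass basis the off-diagonal Higgs couplings are
\begin{equation}
\lambda^h_{ij}=\frac{v^2}{\sqrt2\,M^2}\,\xi_{ij},\qquad i\neq j .
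\label{eq:lam}
\end{equation}
The decay rate depends on the two chiralities through their sum in quadrature. Including the next-to-leading order QCD correction \cite{ZM}, the relation used by ATLAS \cite{Agg} is
\begin{equation}
\sqrt{|\lambda^h_{tc}|^2+|\lambda^h_{ct}|^2}\simeq1.85\,\sqrt{\Br(t\to ch)} .
\label{eq:br}
\end{equation}

\section{A combined search for $t\to ch$}

Throughout this section $\mu$ is the branching ratio in units of $10^{-4}$. The observed and median expected 95\% CL limits of search $i$ are $U_i$ and $E_i$. The labels $A$ and $C$ denote ATLAS and CMS.

\subsection{Signal channels}

Each experiment has searched about 140 fb$^{-1}$ of 13 TeV data in exclusive channels defined by the Higgs decay. The multi-lepton channels use same-sign di-leptons and tri-leptons, mainly from $h\to WW^*$ and $h\to\tau\tau$. Both experiments also use $h\to\gamma\gamma$ and $h\to b\bar b$, and ATLAS has a channel with hadronically decaying $\tau$-leptons. The limits are listed in Table~\ref{tab:in}.

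\begin{table}[t]
\begin{center}
\begin{tabular}{llcc}
\hline\hline
 & Channel & $t\to ch$ & $t\to uh$\\
\hline
ATLAS & $b\bar b$ \cite{Abb} & 12 (7.6) & 7.7 (8.8)\\
 & $\tau\tau$ \cite{Att} & 9.4 (4.8) & 6.9 (3.5)\\
 & $\gamma\gamma$ \cite{Agg} & 4.3 (4.7) & 3.8 (3.9)\\
 & These three combined \cite{Agg} & 5.8 (3.0) & 4.0 (2.4)\\
 & Multi-lepton \cite{ATLAS} & 3.3 (3.8) & 2.8 (3.0)\\
 & All channels \cite{ATLAS} & {\bf 3.4 (2.3)} & {\bf 2.6 (1.8)}\\
\hline
CMS & $b\bar b$ \cite{CMS} & 9.4 (8.6) & 7.9 (11)\\
 & $\gamma\gamma$ \cite{Cgg} & 7.3 (5.1) & 1.9 (3.1)\\
 & Multi-lepton \cite{CMS} & 4.3 (6.2) & 7.2 (5.9)\\
 & All channels \cite{CMS} & {\bf 3.7 (3.5)} & {\bf 1.9 (2.7)}\\
\hline\hline
\end{tabular}
\caption{Published observed (expected) 95\% CL limits on the branching ratios, in units of $10^{-4}$.}
\label{tab:in}
\end{center}
\end{table}

Our main inputs are the two all-channel results, which already account for the correlations within each experiment. A recent CMS effective field theory analysis of multi-lepton events \cite{CMSEFT} uses the same collisions as \cite{CMS}. It is not an independent input, and we neither use it nor compare with it.

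\subsection{Combination details}

We describe each search by the standard asymptotic form of the $\CLs$ method \cite{Read,CCGV}. Let $\Phi$ be the standard normal distribution function, and write the $p$-value of the signal hypothesis $\mu$ as $1-\Phi(r_i(\mu))$. The significance $r_i(\mu)$ is then a normal variable of unit variance. Its mean is zero if $\mu$ is the true value, and is $a_i(\mu)\ge0$ if there is only background. Neither function need be linear in $\mu$. In these terms
\begin{equation}
\CLs=F(r_i,a_i),\qquad F(r,a)=\frac{1-\Phi(r)}{\Phi(a-r)} .
\label{eq:F}
\end{equation}

The function $F$ decreases with $a$, since its denominator increases. For $a>0$ it also decreases with $r$, because
\begin{equation}
\partial_r\ln F=\eta(r-a)-\eta(r)<0,
\end{equation}
where $\eta=\Phi'/(1-\Phi)$ is the increasing hazard function of the normal distribution. The equation $F(r,a)=0.05$ therefore defines a decreasing function $r=G(a)$.

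The median background outcome is $r_i=a_i$, for which $F=2[1-\Phi(a_i)]$. The two published limits thus say exactly that
\begin{equation}
a_i(E_i)=1.96,\qquad r_i(U_i)=G\big(a_i(U_i)\big).
\label{eq:data}
\end{equation}
We define $\sigma_i=E_i/1.96$, which would be the standard error on $\mu$ for a Gaussian likelihood.

To combine the searches we use the weighted sum of significances of Stouffer and Lipt\'ak \cite{Liptak},
\begin{equation}
r=\frac{w_Ar_A+w_Cr_C}{s},\qquad a=\frac{w_Aa_A+w_Ca_C}{s},
\label{eq:comb}
\end{equation}
where
\begin{equation}
w_i=\frac{\sigma}{\sigma_i},\qquad \frac1{\sigma^2}=\sum_i\frac1{\sigma_i^2},\qquad s^2=1+2\rho\,w_Aw_C .
\end{equation}
The weights depend only on the expected limits. We take $r_A$ and $r_C$ to be jointly normal, with correlation coefficient at most $\rho$. A value of $\mu$ is excluded when $F(r,a)\le0.05$.

This is a valid 95\% CL test. At the true $\mu$, the variable $r$ is normal with zero mean and variance at most one. Since $F(r,a)\ge1-\Phi(r)$, exclusion requires $r\ge\Phi^{-1}(0.95)$, which has probability at most 5\%.

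To apply the test at a value $\mu_*\le\min(U_A,U_C)$ we need information on $r_i$ and $a_i$ away from the points in (\ref{eq:data}). We assume two conditions, which are examined in \S 3.3.
\begin{itemize}
\item[(I)] The ratio $a_i(\mu)/\mu$ is non-increasing, and $a_i(\mu)/\sqrt\mu$ is non-decreasing.
\item[(II)] The function $r_i(\mu)$ is non-decreasing, and $dr_i/d\mu\le K/\sigma_i$ for $\mu_*\le\mu\le U_i$.
\end{itemize}
The first places each search between the background dominated and the background free regimes. The second says that the observed significance changes at most $K$ times as fast as in the Gaussian case.

Condition (I) and the first equation in (\ref{eq:data}) give $a_i^-\le a_i\le a_i^+$, where
\begin{equation}
a_i^-(\mu)=1.96\,\min\left\{\frac{\mu}{E_i},\sqrt{\frac{\mu}{E_i}}\right\},\qquad
a_i^+(\mu)=1.96\,\max\left\{\frac{\mu}{E_i},\sqrt{\frac{\mu}{E_i}}\right\}.
\label{eq:apm}
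\end{equation}
Because $G$ decreases, the second equation in (\ref{eq:data}) gives $r_i(U_i)\ge G(a_i^+(U_i))$. Integrating (II) downward from $U_i$ then yields
\begin{equation}
r_i(\mu_*)\ \ge\ r_i^-(\mu_*)\equiv G\big(a_i^+(U_i)\big)-K\,\frac{U_i-\mu_*}{\sigma_i} .
\label{eq:rm}
\end{equation}
Set $r^-=\sum_iw_ir_i^-$ and $a^-=\sum_iw_ia_i^-$. Both $r$ and $a$ are non-decreasing in $\mu$, and $F$ decreases in each argument. It follows that
\begin{equation}
\boxed{\ \CLs(\mu)\le F\left(\frac{r^-(\mu_*)}{s},\,\frac{a^-(\mu_*)}{s}\right)\quad\text{for all }\mu\ge\mu_* .\ }
\label{eq:main}
\end{equation}
The right side involves only the published limits, $K$ and $\rho$. If it is at most $0.05$, then every $\mu\ge\mu_*$ is excluded at 95\% CL, for all likelihoods that satisfy (I) and (II).

For comparison, independent Gaussian likelihoods have $a_i=\mu/\sigma_i$ and $r_i=a_i-z_i$ with constant $z_i$. They satisfy both conditions with $K=1$. For any number of such searches, (\ref{eq:F}) gives
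\begin{equation}
U_i=\sigma_i\,g(z_i),\qquad U=\sigma\,g\Big(\sum_iw_iz_i\Big),\qquad E=1.96\,\sigma,
\label{eq:gauss}
\end{equation}
where $g(z)=z+\Phi^{-1}\big(1-0.05\,\Phi(z)\big)$, and $U$ and $E$ are the combined limits. This is essentially the Gaussian prescription of \cite{ACG}.

\subsection{Likelihood shapes and correlations}

The two conditions can be derived for a broad class of multi-channel searches. Consider any number of Poisson bins with counts $n_j$ and means $\nu_j(\mu)=b_j+\mu s_j$, where $b_j>0$ and $s_j\ge0$ are known. Add any number of Gaussian bins with an arbitrary $\mu$-independent covariance matrix, which may include background systematics. Up to a constant,
\begin{equation}
-2\ln L=2\sum_j\big(\nu_j-n_j\ln\nu_j\big)+J(\mu-x)^2 ,
\label{eq:L}
\end{equation}
where $x$ is the estimate of $\mu$ from the Gaussian bins and $J\ge0$ is its inverse variance. We drop the label of the search. The Fisher information is
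\begin{equation}
I(\mu)=J+\sum_j\frac{s_j^2}{b_j+\mu s_j}.
\end{equation}
Term by term, $I$ is non-increasing and convex, and $\mu I(\mu)$ is non-decreasing.

The expected significance is given by $a^2=-2\ln[L(\mu)/L(0)]$ evaluated at $n_j=b_j$ and $x=0$ \cite{CCGV}. Using $y-\ln(1+y)=y^2\int_0^1t\,dt/(1+ty)$ with $y=\mu s_j/b_j$, we find
\begin{equation}
\frac{a(\mu)^2}{\mu^2}=\int_0^12t\,I(t\mu)\,dt .
\label{eq:aint}
\end{equation}
Hence $a^2/\mu^2$ is non-increasing and $a^2/\mu$ is non-decreasing, which is condition (I). The density $2t$ has mean $2/3$, so Jensen's inequality applied to (\ref{eq:aint}) at $\mu=E$ also gives
\begin{equation}
\frac1{\sigma^2}\ge I(2E/3)\ge I(\mu)\qquad\text{for }\mu\ge2E/3 .
\label{eq:jensen}
\end{equation}

For condition (II), suppose that the best fit $\hat\mu$ is positive, and take $\mu>\hat\mu$. Then $r=\sqrt q$ with $q=-2\ln[L(\mu)/L(\hat\mu)]$. Subtracting $q'(\hat\mu)=0$ from $q'(\mu)$ gives
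\begin{equation}
q'(\mu)=2(\mu-\hat\mu)W(\mu),\qquad
W(\mu)=J+\sum_j\frac{n_j}{\nu_j(\hat\mu)}\,\frac{s_j^2}{\nu_j(\mu)} .
\end{equation}
Since $W$ is non-increasing, integration from $\hat\mu$ gives $q\ge(\mu-\hat\mu)^2W(\mu)$. Therefore $r'=q'/(2\sqrt q)\le\sqrt W$. Together with (\ref{eq:jensen}),
\begin{equation}
0\le\frac{dr}{d\mu}\le\frac{\sqrt{R(\mu)}}{\sigma}\quad\text{for }\mu\ge2E/3,\qquad R\equiv\frac{W}{I}.
\label{eq:R}
\end{equation}

The quantity $R$ is the ratio of data to best fit, averaged over the bins in proportion to their information, with the Gaussian part counted as one. It equals one for a single Poisson bin, for a Gaussian likelihood, and whenever the data agree with the fit. Small event counts therefore do not by themselves require $K>1$. We take $K=1$ as the nominal value. The pessimistic value $K=1.2$ allows the data to lie 44\% above the best fit in this average.

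Both all-channel $t\to ch$ searches have $U_i>E_i$, which indicates an excess. We use (II) for them only at $\mu>2.7$, which is above $2E_i/3$ in both cases.

The experimental likelihoods contain nuisance parameters that are not of the form (\ref{eq:L}), so for the real searches (I) and (II) remain assumptions. They can be tested on the ATLAS $\tau\tau$ search, which quotes an expected limit of $4.8^{+2.2}_{-1.4}$ and an excess of $2.3$ standard deviations \cite{Att}. The edges of the band lie at $a=g(\pm1)=2.73$ and $1.41$. The mean values of $d\ln a/d\ln\mu$ on the two sides are then $0.88$ and $0.95$, within the range $[1/2,1]$ required by (I). Between $\mu=0$ and $\mu=9.4$ the significance $r$ rises from $-2.3$ to about $1.65$, a mean slope of $1.03/\sigma$.

A further test is to reproduce the combinations that the experiments have made with their full likelihoods. Table~\ref{tab:test} applies (\ref{eq:gauss}) to eight such cases. All agree within 10\%, and no published limit exceeds the reconstructed one by more than 9\%.

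\begin{table}[t]
\begin{center}
{\small
\begin{tabular}{lcccc}
\hline\hline
 & \multicolumn{2}{c}{$t\to ch$} & \multicolumn{2}{c}{$t\to uh$}\\
Inputs & Eq.~(\ref{eq:gauss}) & Published & Eq.~(\ref{eq:gauss}) & Published\\
\hline
ATLAS $b\bar b$, $\tau\tau$, $\gamma\gamma$ & 5.42 (3.1) & 5.8 (3.0) & 3.95 (2.5) & 4.0 (2.4)\\
ATLAS, four channels & 3.46 (2.4) & 3.4 (2.3) & 2.63 (1.9) & 2.6 (1.8)\\
ATLAS, two inputs & 3.72 (2.4) & 3.4 (2.3) & 2.71 (1.9) & 2.6 (1.8)\\
CMS, three channels & 3.87 (3.6) & 3.7 (3.5) & 1.75 (2.7) & 1.9 (2.7)\\
\hline\hline
\end{tabular}}
\caption{Reconstructed and published observed (expected) limits, in units of $10^{-4}$. The third row combines the published three-channel result with the multi-lepton search.}
\label{tab:test}
\end{center}
\end{table}

It remains to choose $\rho$. The statistical errors of the two experiments are independent, so a correlation arises only from shared inputs. In linear error propagation, a common relative error $\delta$ on the signal normalization shifts $r_i$ by $\delta\mu/\sigma_i$ and contributes
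\begin{equation}
\rho\simeq\frac{\delta^2\mu^2}{\sigma_A\sigma_C}.
\label{eq:rho}
\end{equation}
Treating the $t\bar t$ cross section (6\%), the Higgs branching ratios (3\%) and the luminosity (2\%) as fully shared gives $\delta=7\%$ and $\rho=0.018$ at $\mu=2.8$. Our nominal value is $\rho=0.02$. This treats the background errors of different experiments as independent, as is customary in reinterpretations \cite{WLK}.

For a pessimistic value we make two changes. First, we raise $\delta$ to 16\%, the total signal uncertainty of the CMS multi-lepton search including detector effects \cite{CMS}. This contributes $0.11$ at $\mu=3$. Second, we treat the entire errors of the two $b\bar b$ channels as fully correlated, since these depend most on the modeling of $t\bar t$ production. By Table~\ref{tab:in} they carry 10\% and 17\% of the ATLAS and CMS inverse variances, so they contribute $\sqrt{0.10\times0.17}=0.13$. We round the sum up to $\rho=0.25$.

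\subsection{Results}

For the all-channel $t\to ch$ searches, Table~\ref{tab:in} gives
\begin{equation}
\begin{aligned}
\sigma_A&=1.1735, & w_A&=0.8357, & a_A^+(U_A)&=2.897, & G(2.897)&=1.704,\\
\sigma_C&=1.7857, & w_C&=0.5492, & a_C^+(U_C)&=2.072, & G(2.072)&=1.907 .
\end{aligned}
\end{equation}
For $2.3\le\mu_*\le3.4$, the quantities entering (\ref{eq:main}) are then
\begin{equation}
\begin{aligned}
r^-&=2.4713-1.0197\,K\,(3.4905-\mu_*),\\
a^-&=1.0800\sqrt{\mu_*}+0.3075\,\mu_*,\\
s^2&=1+0.9179\,\rho .
\end{aligned}
\label{eq:num}
\end{equation}
With $K=1$, $\rho=0.02$ and $\mu_*=2.8$ we have $r^-/s=1.751$ and $a^-/s=2.644$, so that
\begin{equation}
\CLs\le\frac{1-\Phi(1.751)}{\Phi(0.893)}=\frac{0.0400}{0.814}=0.049 .
\end{equation}
This establishes the main result,
\begin{equation}
\Br(t\to ch)<2.8\times10^{-4}\qquad(95\%\ {\rm CL}).
\label{eq:result}
\end{equation}
The previous combined ATLAS limit, $3.4\times10^{-4}$, is now excluded with $\CLs<0.013$.

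The expected limit is the solution of $a=1.96$. For $\mu\le\min(E_A,E_C)$, (\ref{eq:apm}) gives $a\ge\mu/(s\sigma)$. The expected limit is therefore at most $1.96\,s\sigma=1.94$, compared with $2.3$ for ATLAS alone. The improvement is thus a gain in sensitivity and does not rely on a favorable fluctuation.

The inequality (\ref{eq:main}) loses very little. For $K=1$ and $\rho=0$ it gives $2.77$. Gaussian likelihoods belong to the allowed class and give $2.75$ by (\ref{eq:gauss}). No bound on the test (\ref{eq:comb}) from the same inputs and conditions can therefore be more than about 1\% stronger.

Table~\ref{tab:rob} shows how the limit depends on the assumptions. The pessimistic choice $K=1.2$, $\rho=0.25$ gives $3.1\times10^{-4}$. The limit stays below $3.3\times10^{-4}$ even for $K=1.5$ and $\rho=0.5$ together.

\begin{table}[t]
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
 & $K=1$ & $K=1.2$ & $K=1.5$ & $K=2$\\
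\hline
$\rho=0.02$ & {\bf 2.79} & 2.90 & 3.01 & 3.13\\
$\rho=0.10$ & 2.86 & 2.96 & 3.06 & 3.16\\
$\rho=0.25$ & 2.99 & {\bf 3.06} & 3.14 & 3.23\\
$\rho=0.50$ & 3.19 & 3.23 & 3.28 & 3.33\\
\hline\hline
\end{tabular}
\caption{The 95\% CL limit on $\Br(t\to ch)$ in units of $10^{-4}$, from solving $r^-/s=G(a^-/s)$ with (\ref{eq:num}). The nominal and pessimistic cases are in bold.}
\label{tab:rob}
\end{center}
\end{table}

Three other variations also preserve the improvement. Raising both $U_i$ and lowering both $E_i$ by half a unit in the last published digit changes $2.79$ to $2.86$. Inflating the Gaussian result by the 9\% found in Table~\ref{tab:test} gives $3.0$. Finally, like the experiments, we have left out the Run 1 data, for which the limits are $46\,(25)$ and $40\,(43)$ \cite{A8,C8}. Including them in (\ref{eq:gauss}) improves the sensitivity by only 0.4\% and raises the observed limit by $0.1$.

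The same inequality applies to the multi-lepton searches alone and to $t\to uh$. The calculations are given in Table~\ref{tab:res}. They involve searches with a deficit of events, to which (\ref{eq:R}) does not apply, so here $K=1$ is supported only by the Gaussian limit and by Table~\ref{tab:test}.

\begin{table}[t]
\begin{center}
{\small
\begin{tabular}{lccc}
\hline\hline
 & $t\to ch$ & $t\to ch$ & $t\to uh$\\
 & all channels & multi-lepton & all channels\\
\hline
$w_A,\ w_C$ & 0.836, 0.549 & 0.853, 0.523 & 0.832, 0.555\\
$G(a_A^+(U_A)),\ G(a_C^+(U_C))$ & 1.704, 1.907 & 2.037, 2.182 & 1.712, 2.171\\
Limit $\mu_*$ & {\bf 2.8} & {\bf 2.6} & {\bf 1.8}\\
$r^-(\mu_*),\ a^-(\mu_*)$ & 1.767, 2.668 & 2.288, 1.573 & 1.864, 2.356\\
Bound on $\CLs$ & 0.049 & 0.049 & 0.047\\
Expected limit & 1.9 & 3.3 & 1.5\\
Lowest limit in Table~\ref{tab:in} & 3.3 & 3.3 & 1.9\\
\hline\hline
\end{tabular}}
\caption{Combined ATLAS and CMS limits in units of $10^{-4}$, for $K=1$ and $\rho=0.02$. In each case $s=1.009$.}
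\label{tab:res}
\end{center}
\end{table}

The multi-lepton limit, $\Br(t\to ch)<2.6\times10^{-4}$, is the direct successor of the bound of \cite{Craig} and is a hundred times stronger. It becomes $3.0\times10^{-4}$ in the pessimistic case. It lies below (\ref{eq:result}) only because both multi-lepton searches saw fewer events than expected. Choosing the smaller number after the fact would spoil the coverage, so the more sensitive all-channel result is the one to quote. For the up quark we find $\Br(t\to uh)<1.8\times10^{-4}$. This gain over the CMS limit is marginal, and it does not survive the pessimistic assumptions.

Through (\ref{eq:lam}) and (\ref{eq:br}), the limit (\ref{eq:result}) becomes
\begin{equation}
\sqrt{|\lambda^h_{tc}|^2+|\lambda^h_{ct}|^2}<0.031,\qquad
\frac{M^2}{\sqrt{|\xi_{tc}|^2+|\xi_{ct}|^2}}>(1.17\ {\rm TeV})^2 .
\end{equation}
The corresponding values in \cite{Craig} were $0.31$ and $(370\ {\rm GeV})^2$. With $\sigma(pp\to t\bar t)=832$ pb at 13 TeV, the limit corresponds to $\sigma\cdot\Br(pp\to t\bar t\to Wb\,hc)<0.47$ pb. The searches use classifiers trained on this signal, so this number should not be applied to other sources of $Wh$ events.

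\section{Conclusions}

Taken together, the existing ATLAS and CMS searches constrain $t\to ch$ more strongly than either does alone. We find $\Br(t\to ch)<2.8\times10^{-4}$ at 95\% CL, which is 15\% below the lowest limit from the dedicated searches and 18\% below the most sensitive one. This range is relevant for models. For example, a two-Higgs-doublet model with a common origin for quark and lepton CP violation \cite{Alves} predicts branching ratios between $1.8\times10^{-4}$ and $4.5\times10^{-4}$, as noted in \cite{Agg}. The new limit removes a third of the part of this interval that was still allowed.

The result is not a joint fit of the experimental likelihoods, and it adds no new data. It follows from the published limits, the asymptotic $\CLs$ formulae, conditions (I) and (II), and a bound on the correlation. The conditions were derived for likelihoods of the form (\ref{eq:L}) and tested against published results, but $K$ and $\rho$ cannot be determined from the limits alone. Their effect is given explicitly by (\ref{eq:num}), and the pessimistic choice still leaves $\Br(t\to ch)<3.1\times10^{-4}$.

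The experiments could remove the need for (I) and (II) by tabulating $r_i(\mu)$ and $a_i(\mu)$. The inequality (\ref{eq:main}) holds for any number of searches once $s$ is replaced by a bound on the standard deviation of $\sum_i w_ir_i$, so limits from 13.6 TeV data can be included as they appear.

\end{document}
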